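\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Lemma}{\bf Lemma}[section]
\newtheorem{Proposition}{\bf Proposition}[section]
\newtheorem{Remark}{\bf Remark}[section]
\newtheorem{Definition}{\bf Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{$\Box$\vspace{7pt}}

\begin{document}

\title{Classification of the large time behavior for the Hamilton-Jacobi equation with classical or fractional viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem
$$
\partial_tu+(-\Delta)^{\alpha/2}u=|\nabla u|^p,\quad x\in\R^N,\ t>0,
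\qquad u(0)=u_0\in L^1(\R^N)\cap W^{1,\infty}(\R^N),
$$
where $1<\alpha\le2$ and $(N+\alpha)/(N+1)<p<\alpha$, with no assumption on the size, the sign or the symmetry of $u_0$. We prove that exactly three types of large time behavior occur. On an open convex set of data the solution behaves like a multiple of the linear kernel. Outside its closure the solution converges to a Hopf-Lax profile. On its boundary the solution decays exactly at the self-similar rate. For the classical viscous equation $\alpha=2$, and for $\alpha<2$ with $p$ close to $(N+\alpha)/(N+1)$, all solutions starting from this boundary converge to one and the same self-similar solution.
\end{abstract}

\section{Introduction}
This paper is concerned with the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{\alpha/2}u=|\nabla u|^p, & x\in\R^N,\quad t>0,\vspace{5pt}\\
u(x,0)=u_0(x), & x\in\R^N,
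\end{array}
\right.
\end{equation}
where $u_0$ is integrable and Lipschitz continuous, and
\begin{equation}\label{eq:1.2}
N\ge1,\qquad 1<\alpha\le2,\qquad p_c:=\frac{N+\alpha}{N+1}<p<\alpha.
\end{equation}
Our aim is to determine the behavior as $t\to\infty$ of every solution.
\vspace{5pt}

For $\alpha=2$, \eqref{eq:1.1} is the viscous Hamilton-Jacobi equation, the deterministic version of the growth models of \cite{KPZ,KS}. Its solutions exist globally \cite{AB,GGK}, and the basic question is whether diffusion or the nonlinearity prevails. Lauren\c{c}ot and Souplet \cite{LS} showed that the mass of a nontrivial nonnegative solution always diverges if $p\le p_c$, always stays bounded if $p\ge2$, and may do either if $p_c<p<2$. Thus \eqref{eq:1.2} is the range in which the answer depends on the size of the data. In this range the following results are known for $\alpha=2$ and $u_0\ge0$.
\begin{itemize}
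\item[(i)] If $u_0$ is small, then $u$ behaves like a multiple of the heat kernel (Benachour, Karch and Lauren\c{c}ot \cite{BKL}).
\item[(ii)] If $u_0$ is suitably large, then $\|u(t)\|_\infty$ has a positive limit, and $u$ approaches a self-similar solution of $\partial_th=|\nabla h|^p$ (\cite{BKL}; see also Gilding \cite{G}).
\item[(iii)] The full equation has a positive, rapidly decaying self-similar solution, which is of neither type (Ben-Artzi, Souplet and Weissler \cite{BSW}).
\end{itemize}
These results do not cover data of intermediate size. To our knowledge it has remained open whether other behaviors exist, whether the transition from (i) to (ii) is sharp, whether the solution in (iii) is unique, and which solutions it attracts.

Less is known for fractional viscosity. For $1<\alpha<2$ and $p>p_c$, Karch and Woyczy\'nski \cite{KW} proved that small nonnegative solutions behave like the stable kernel, and asked in \cite[Remark~2.4]{KW} for the counterparts of (ii) and (iii). For the critical order $\alpha=1$, at which the interval $(p_c,\alpha)$ closes, Iwabuchi and Kawakami \cite{IK} obtained convergence to the Poisson kernel for all $p>1$ and data that are small in $\dot B^1_{\infty,1}$.
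\vspace{5pt}

Here we classify all solutions under \eqref{eq:1.2}. For $\alpha=2$ the outcome is that the list (i)--(iii) is complete, even for sign-changing data, and that the solution in (iii) is unique and attracts the whole hypersurface separating (i) from (ii).
\vspace{5pt}

We fix some notation. Let $L:=(-\Delta)^{\alpha/2}$, let $P_t(x)=t^{-N/\alpha}P(t^{-1/\alpha}x)$ be the kernel of $e^{-tL}$, and let $\|\cdot\|_q$ be the norm of $L^q=L^q(\R^N)$. Put
$$
X:=L^1\cap W^{1,\infty},\qquad \|f\|:=\|f\|_1+\|f\|_\infty .
$$
Topological notions in $X$ refer to the norm $\|\cdot\|$. We set
$$
a:=\frac{\alpha-p}{\alpha(p-1)}>0,\qquad \sigma:=\frac N\alpha-a>0,\qquad p':=\frac p{p-1}>2,
$$
and, writing $f^\pm:=\max\{\pm f,0\}$,
$$
\Lambda(x,t):=\sup_{\xi\in\R^N}\{x\cdot\xi-t|\xi|^p\}=(p-1)p^{-p'}|x|^{p'}t^{1-p'},
\qquad h_\ell:=(\ell-\Lambda)^+ .
$$
The function $h_\ell$ is the Hopf-Lax solution of $\partial_th=|\nabla h|^p$ issued from a spike of height $\ell$. Our main results are the following two theorems.

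\begin{Theorem}\label{T1}
Assume \eqref{eq:1.2}. Then $X$ is the disjoint union of three sets $\cD$, $\cT$ and $\cH$ such that the following hold for the solution $u$ of \eqref{eq:1.1}, all $q\in[1,\infty]$ and $j=0,1$.
\begin{itemize}
\item[\rm(i)] If $u_0\in\cD$, then there is $M\in\R$ such that
\begin{equation}\label{eq:1.3}
\lim_{t\to\infty}t^{\frac N\alpha(1-\frac1q)+\frac j\alpha}\|\nabla^j[u(t)-MP_t]\|_q=0.
\end{equation}
\item[\rm(ii)] If $u_0\in\cT$, then there is $C\ge1$ such that, for all large $t$,
\begin{equation}\label{eq:1.4}
C^{-1}\le t^{a-\frac N{\alpha q}+\frac j\alpha}\|\nabla^ju(t)\|_q\le C.
\end{equation}
\item[\rm(iii)] If $u_0\in\cH$, then there is $\ell>0$ such that
\begin{equation}\label{eq:1.5}
\lim_{t\to\infty}t^{-\frac N{pq}}\|u(t)-h_\ell(t)\|_q=0.
\end{equation}
\item[\rm(iv)] The set $\cD$ is open and convex, $\cH$ is open, and $\cT=\partial\cD=\partial\cH$. If $f,g\in\cT$ and $f\le g$, then $f=g$. Every nonpositive $f\in X$ belongs to $\cD$. For every other $f\in X$ there is $\theta_*(f)\in(0,\infty)$, continuous in $f$, such that
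$$
\theta f\in\cD\ \ (0\le\theta<\theta_*(f)),\qquad \theta_*(f)f\in\cT,\qquad \theta f\in\cH\ \ (\theta>\theta_*(f)).
$$
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T2}
Assume \eqref{eq:1.2}.
\begin{itemize}
\item[\rm(i)] There is a positive, radial and radially nonincreasing $U\in\cT$ such that
$z_*(x,t):=t^{-a}U(t^{-1/\alpha}x)$ solves the equation in \eqref{eq:1.1}.
\item[\rm(ii)] Suppose that one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $\alpha=2$;
\item[\rm(b)] $\alpha<2$ and $p<p_c+\varepsilon_0$, where $\varepsilon_0>0$ depends only on $N$ and $\alpha$.
\end{itemize}
Then, for every $u_0\in\cT$, $q\in[1,\infty]$ and $j=0,1$,
\begin{equation}\label{eq:1.6}
\lim_{t\to\infty}t^{a-\frac N{\alpha q}+\frac j\alpha}\|\nabla^j[u(t)-z_*(t)]\|_q=0.
\end{equation}
Moreover, $z_*$ is the only nonzero solution of the form $t^{-a}V(t^{-1/\alpha}x)$ with $V\in X$.
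\end{itemize}
\end{Theorem}

\begin{Remark}
{\rm(i)} Only three growth rates of $\|u(t)\|_1$ are possible. It converges, or it is of exact order $t^\sigma$, or it is of exact order $t^{N/p}$.
\vspace{5pt}\newline
{\rm(ii)} We have $\|z_*(t)\|_q\to0$ as $t\to0$ for $1\le q<N(p-1)/(\alpha-p)$. Hence uniqueness fails in these spaces $L^q$ for zero initial data. For $\alpha=2$ this fact and the existence of $z_*$ are due to {\rm\cite{BSW}}.
\vspace{5pt}\newline
{\rm(iii)} For $\alpha<2$ and $p\ge p_c+\varepsilon_0$ we do not prove \eqref{eq:1.6} or the uniqueness of $U$. In that case we obtain, besides \eqref{eq:1.4}, that the rescaled solution has limits along subsequences and that all of them are positive and radial. See Lemmas~{\rm\ref{L:limit}} and~{\rm\ref{L:E}}.
\vspace{5pt}\newline
{\rm(iv)} A model for these statements is the threshold theorem of Kawanago {\rm\cite{Ka}} for nonnegative solutions of $\partial_tu=\Delta u+u^p$. That equation is a gradient flow in similarity variables. We know of no such structure for \eqref{eq:1.1}, and use instead the convexity of $u_0\mapsto u(x,t)$. The asymptotic size of $u^+$ in a scale invariant norm is a convex function of $u_0$ which omits an interval $(0,\delta)$ of values. Once we show that it is finite outside $\cH$, the sharpness of the threshold follows.
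\end{Remark}

The plan is as follows. Section~2 collects comparison results, a gradient estimate and the small data theory. In Section~3 we prove a priori estimates and Theorem~\ref{T1}~(iv). Section~4 completes the proof of Theorem~\ref{T1}, and Section~5 contains the proof of Theorem~\ref{T2}.

\section{Preliminary}
From now on \eqref{eq:1.2} is assumed. We write $\osc f:=\sup f-\inf f$. Functions in $X$ vanish at infinity. The kernel $P$ is positive, has integral one and satisfies $|\nabla^jP(x)|\le C_j(1+|x|)^{-N-\alpha-j}$ for all $j\ge0$. In particular,
\begin{equation}\label{eq:lin}
\|\nabla^jP_t*f\|_q\le Ct^{-\frac N\alpha(\frac1r-\frac1q)-\frac j\alpha}\|f\|_r,\qquad 1\le r\le q\le\infty,
\end{equation}
and $P_t*f$ satisfies \eqref{eq:1.3} with $M=\int f$ for every $f\in L^1$. For $\alpha<2$,
\begin{equation}\label{eq:L}
Lf(x)=c_{N,\alpha}\int_{\R^N}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{N+\alpha}}\,dy,\qquad c_{N,\alpha}>0.
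\end{equation}
We use the following known result (see \cite[Theorem~2.1 and Section~3]{KW}, and also \cite{DI,GGK}).

\begin{Proposition}\label{P:wp}
For every $f\in X$ there is a unique global solution $u(t)=S_tf$, bounded in $W^{1,\infty}$, of
\begin{equation}\label{eq:duh}
u(t)=P_t*f+\int_0^tP_{t-s}*|\nabla u(s)|^p\,ds.
\end{equation}
It belongs to $C([0,\infty);L^1\cap L^\infty)$, and $t^{1/\alpha}\|\nabla u(t)\|_1$ is bounded on bounded intervals. For $t>0$ it is a classical $C^{2,1}$ solution of the equation in \eqref{eq:1.1}.
\end{Proposition}

For $\lambda>0$ put $R_\lambda f(x):=\lambda^af(\lambda^{1/\alpha}x)$. Since $a+1=p(a+1/\alpha)$, we have
$$
S_tR_\lambda=R_\lambda S_{\lambda t},\qquad \|R_\lambda f\|_\infty=\lambda^a\|f\|_\infty,\qquad \|R_\lambda f\|_1=\lambda^{-\sigma}\|f\|_1 .
$$
Given a solution $u$, we write
$$
u_\lambda(t):=R_\lambda u(\lambda t),\qquad \tilde u(t):=R_tu(t).
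$$
Thus $u_\lambda$ is again a solution, and $\tilde u$ is $u$ in similarity variables. By \eqref{eq:duh}, $u(t)=S_tf$ satisfies
\begin{equation}\label{eq:neg}
u(t)^-\le P_t*f^-,\qquad \|\tilde u(t)^-\|\le Ct^{-\sigma}\|f\|_1 .
\end{equation}

The maximum principle will be used in the following form.

\begin{Lemma}\label{L:mp}
{\rm(i)} Let $w$ be bounded and continuous on $\R^N\times[t_0,t_1]$ and $C^{2,1}$ for $t>t_0$. Suppose that $w(t_0)\le0$, that $\limsup_{|x|\to\infty}\sup_tw\le0$, and that $\partial_tw+Lw\le0$ at every point where $w>0$ and $\nabla w=0$. Then $w\le0$.

\noindent
{\rm(ii)} The map $S_t$ preserves order, does not increase $L^\infty$ distances, and satisfies $\inf f\le S_tf\le\sup f$ and
\begin{equation}\label{eq:cvx}
S_t(\theta f+(1-\theta)g)\le\theta S_tf+(1-\theta)S_tg,\qquad 0\le\theta\le1.
\end{equation}
If $f\le g$ and $f\ne g$, then $S_tf<S_tg$ in $\R^N$ for small $t>0$.
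\end{Lemma}
\pf
At a positive maximum of $w-\varepsilon(t-t_0)$ we would have $\nabla w=0$, $Lw\ge0$ and $\partial_tw\ge\varepsilon$. This proves (i), and with it the comparison of solutions with classical sub- and supersolutions. The equation is invariant under the addition of constants, and a convex combination of solutions is a supersolution. This gives (ii) except for the last claim. For $\alpha=2$ that claim is the strong maximum principle. For $\alpha<2$, if $w=S_tg-S_tf\ge0$ vanishes at $(x,t)$, then $Lw=-\partial_tw\ge0$ there, and so $w(t)\equiv0$ by \eqref{eq:L}. This is impossible for small $t$.
\eop

For $\alpha=2$, gradient estimates like the next one are in \cite{GGK}.

\begin{Lemma}\label{L:grad}
For $f\in X$ and $t>0$,
\begin{equation}\label{eq:grad}
\|\nabla S_tf\|_\infty^p\le\frac{\osc f}{(p-1)t}.
\end{equation}
If $f,g\in X$, $\|f\|_\infty,\|g\|_\infty\le B$ and $0<t\le T$, then
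\begin{equation}\label{eq:dep}
\|S_tf-S_tg\|+t^{1/\alpha}\|\nabla(S_tf-S_tg)\|\le C(B,T)\|f-g\|.
\end{equation}
\end{Lemma}
\pf
Let $u(t)=S_tf$, $0<\theta<1$ and $\xi\in\R^N$, and put
$$
v(x,t):=\theta u(x-t\xi,t)+t\Lambda(\theta\xi,\theta-\theta^p)+(1-\theta)\sup f .
$$
With $\eta=\nabla u(x-t\xi,t)$, the definition of $\Lambda$ gives
$$
\partial_tv+Lv-|\nabla v|^p=(\theta-\theta^p)|\eta|^p-\theta\xi\cdot\eta+\Lambda(\theta\xi,\theta-\theta^p)\ge0 .
$$
Hence $v-u\ge0$. Take $\theta=1-\varepsilon$ and $\xi=\varepsilon\zeta$, divide by $\varepsilon$ and let $\varepsilon\to0$. Since $\Lambda$ is homogeneous of degree one in $(x,t)$, we get
$$
t\{\zeta\cdot\nabla u-\Lambda(\zeta,p-1)\}\le\sup f-u .
$$
The supremum of the left side over $\zeta$ is $(p-1)t|\nabla u|^p$. This proves \eqref{eq:grad}.

Next let $w(t)=S_tf-S_tg$ and $e(T):=\sup_{0<t\le T}t^{1/\alpha}\|\nabla w(t)\|<\infty$. By \eqref{eq:grad}, the difference of the two nonlinear terms at time $s\le T$ has norm at most $C(B)s^{-1/p'-1/\alpha}e(T)$. Here $1/p'+1/\alpha<1$ because $p<\alpha$. Thus \eqref{eq:lin} and \eqref{eq:duh} yield
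$$
\sup_{t\le T}\|w(t)\|+e(T)\le C\|f-g\|+C(B)T^{\frac1p-\frac1\alpha}e(T).
$$
This proves \eqref{eq:dep} for small $T$ depending on $B$, and for all $T$ by iteration.
\eop

\begin{Definition}
For $f\in X$ let $\ell(f):=\lim_{t\to\infty}\sup_x(S_tf)(x)\ge0$. Let $\cD$ be the set of all $f\in X$ such that $u(t)=S_tf$ satisfies \eqref{eq:1.3} for some $M$ and all $q$, $j$. Put
$$
\cK:=\{f\in X:\ell(f)=0\},\qquad \cT:=\cK\setminus\cD,\qquad \cH:=X\setminus\cK .
$$
\end{Definition}

Clearly $\cD\subset\cK$, and each of $\cD$, $\cT$, $\cH$ is invariant under $S_t$ and $R_\lambda$. By Lemma~\ref{L:mp}, $\ell$ is well defined, convex and continuous. So $\cK$ is closed and convex, and $\cH$ is open. We need the small data theory of \cite{BKL,KW} in the following form.

\begin{Lemma}\label{L:small}
There is $\delta>0$ such that every $f\in X$ with $\|f\|\le\delta$ belongs to $\cD$. The set $\cD$ is open. For $u(t)=S_tf$ we have $\|\tilde u(t)\|\to0$ if $f\in\cD$, and $\|\tilde u(t)\|>\delta$ for all $t>0$ if $f\notin\cD$.
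\end{Lemma}
\pf
Put
$$
E(T):=\sup_{0<t\le T}t^{\frac1\alpha}\big\{\|\nabla u(t)\|_1+(1+t)^{\frac N\alpha}\|\nabla u(t)\|_\infty\big\},\qquad
k(s):=s^{-\frac p\alpha}(1+s)^{-\frac{N(p-1)}\alpha}.
$$
The function $E$ is finite, and it is continuous by \eqref{eq:dep}. The function $k$ is decreasing, and it is integrable on $(0,\infty)$ because $p_c<p<\alpha$. For $s\le T$,
\begin{equation}\label{eq:F}
\big\||\nabla u(s)|^p\big\|_q\le E(T)^pk(s)(1+s)^{-\frac N\alpha(1-\frac1q)} .
\end{equation}
Splitting the integral in \eqref{eq:duh} at $t/2$, and using \eqref{eq:lin} and $tk(t/2)\le2\int_0^{t/2}k$, we obtain
$$
E(T)\le C\|f\|+CE(T)^p\int_0^Tk(s)\,ds .
$$
Hence $E(0+)\le C\|f\|$, and $E\le2C\|f\|$ on $(0,\infty)$ if $\|f\|\le\delta$ with $\delta$ small. In that case $M:=\lim_{T\to\infty}\int u(T)\,dx$ exists by \eqref{eq:F}. For $t>2T$ the same splitting gives
$$
t^{\frac N\alpha(1-\frac1q)+\frac j\alpha}\|\nabla^j[u(t)-P_{t-T}*u(T)]\|_q\le C\int_T^\infty k(s)\,ds+Ctk(t/2).
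$$
Letting $t\to\infty$ and then $T\to\infty$, we get \eqref{eq:1.3}.

If $f\in\cD$, then $\|\tilde u(t)\|=O(t^{-\sigma})$ by \eqref{eq:1.3}. If $f\notin\cD$, then $\tilde u(t)=R_tS_tf\notin\cD$, so $\|\tilde u(t)\|>\delta$. Thus $\cD=\bigcup_{t>0}\{f:\|R_tS_tf\|<\delta\}$, which is open by \eqref{eq:dep}.
\eop

\section{Decay estimates and the threshold}
In this section we show that solutions with data in $\cK$ are compact in similarity variables, and deduce Theorem~\ref{T1}~(iv). The first lemma limits the total height that diffusion can remove from a peak.

\begin{Lemma}\label{L:cap}
There is $C_0=C_0(N,\alpha,p)$ such that, for $f\in X$, $M>0$ with $\osc f\le M$, $x_0\in\R^N$ and $s>0$,
$$
(S_tf)(x)\ge f(x_0)-s\|\nabla f\|_\infty^p-C_0M(Ms^a)^{-\alpha/p'}-\Lambda(x-x_0,t+s)
$$
for all $x\in\R^N$ and $t\ge0$.
\end{Lemma}
\pf
We may take $x_0=0$. Let $u(t)=S_tf$ and $w(x,t):=u(x,t)+\Lambda(x,t+s)$. By the definition of $\Lambda$,
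$$
w(x,0)\ge f(0)-\|\nabla f\|_\infty|x|+\Lambda(x,s)\ge f(0)-s\|\nabla f\|_\infty^p .
$$
Let $t>0$, let $x$ be a minimum point of $w(\cdot,t)$, and put $\rho:=M^{1/p'}(t+s)^{1/p}$. Since $\Lambda(x,t+s)\le u(0,t)-u(x,t)\le M$, we have $|x|\le C\rho$. As $p'>2$, it follows that $|\nabla^2\Lambda(\cdot,t+s)|\le CM\rho^{-2}$ on the ball $B(x,\rho)$. The minimality of $x$ and $\osc u(t)\le M$ therefore give
$$
2u(x,t)-u(x+y,t)-u(x-y,t)\le CM\min\{|y|^2\rho^{-2},1\},\qquad y\in\R^N.
$$
Hence $Lu(x,t)\le CM\rho^{-\alpha}$, by \eqref{eq:L} if $\alpha<2$ and by letting $y\to0$ if $\alpha=2$. Since $\nabla u=-\nabla\Lambda$ at this point and $\partial_t\Lambda=-|\nabla\Lambda|^p$, we find
$$
\partial_tw(x,t)=-Lu(x,t)>-C'M^{1-\alpha/p'}(t+s)^{-\alpha/p}.
$$
Consequently $w+C'M^{1-\alpha/p'}\int_0^t(\tau+s)^{-\alpha/p}d\tau$ attains its minimum over $\R^N\times[0,T]$ at $t=0$. The integral is at most $Cs^{1-\alpha/p}=Cs^{-a\alpha/p'}$ because $p<\alpha$, and the lemma follows.
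\eop

\begin{Lemma}\label{L:univ}
There is $A_0=A_0(N,\alpha,p)$ with the following property. Let $f\in\cK$, $u(t)=S_tf$, and
$$
n:=\sup_{t>0}t^a\|P_t*f^-\|_\infty<\infty,\qquad A:=\max\{A_0,n\},\qquad C_1:=\frac{2^{a+2}}{p-1}.
$$
Then, for all $t>0$,
\begin{equation}\label{eq:univ}
\|u(t)\|_\infty\le At^{-a},\qquad \|\nabla u(t)\|_\infty\le(C_1A)^{1/p}t^{-a-1/\alpha}.
\end{equation}
In particular, these bounds do not depend on $f$ if $f\ge0$.
\end{Lemma}
\pf
Fix $T>0$, and let $A_T:=\max_{0\le t\le T}t^a\|u(t)\|_\infty$ be attained at $t_0$. Suppose that $A_T>n$. By \eqref{eq:neg}, $m:=A_Tt_0^{-a}$ is then the maximum of $u(t_0)$, attained at some $x_0$. Applying \eqref{eq:grad} from time $t_0/2$, we get $\|\nabla u(t_0)\|_\infty^p\le C_1m/t_0$. Now apply Lemma~\ref{L:cap} to $u(t_0)$ with $M=2m$, $s=t_0/(2C_1)$ and $x=x_0$. This gives
$$
0=\ell(f)\ge\frac m2-2C_0m\big(2A_T(2C_1)^{-a}\big)^{-\alpha/p'},
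$$
so that $A_T\le A_0(N,\alpha,p)$. This proves the first bound. The second follows from \eqref{eq:grad}, applied from time $t/2$.
\eop

To control the spatial tails we use
$$
\varphi(y):=(1+|y|^2)^{-(N+1)/2},\qquad \varphi_K(y):=\varphi(y/K),\quad K\ge1 .
$$
We have
\begin{equation}\label{eq:phi}
|\nabla\varphi_K|+|L\varphi_K|\le CK^{-1}\varphi_K .
\end{equation}
Indeed, since $\alpha>1$, it suffices by scaling to take $K=1$. We have $|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi$, which settles the case $\alpha=2$ and the part $|y|\le1$ of \eqref{eq:L}. The remaining part is at most $C(\varphi+\varphi*\varphi)\le C\varphi$.

\begin{Lemma}\label{L:tail}
For every $B>0$ there is $K_0(B)\ge1$ with the following property. Let $u$ and $v\ge0$ be solutions on $[t_0,\infty)$ with values in $X$, where $t_0>0$. Suppose that $u\le At^{-a}$ and $|\nabla u|\le Bt^{-a-1/\alpha}$ for $t\ge t_0$. If $K\ge K_0(B)$, $b\ge0$ and $\tilde u(t_0)\le\tilde v(t_0)+b\varphi_K$, then
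$$
\tilde u(t)\le\tilde v(t)+\big(c_NA+b(t_0/t)^{1/8}\big)\varphi_K,\qquad t\ge t_0,
$$
where $c_N:=(2N+2)^{(N+1)/2}$.
\end{Lemma}
\pf
Put $y=x/(Kt^{1/\alpha})$, $\Phi(x,t):=t^{-a}\varphi(y)$, $\gamma(t):=c_NA+b(t_0/t)^{1/8}$ and $w:=u-v-\gamma\Phi$. Consider a point where $w>0$ and $\nabla w=0$. There $c_N\varphi(y)<1$, that is, $1+|y|^2>2N+2$. Hence
$$
\frac{t\,\partial_t\Phi}{\Phi}=-a+\frac{N+1}\alpha\,\frac{|y|^2}{1+|y|^2}\ge\sigma+\frac1{2\alpha}\ge\frac14 .
$$
By convexity, \eqref{eq:phi} and $(p-1)(a+1/\alpha)=1-1/\alpha$,
$$
|\nabla u|^p-|\nabla v|^p\le p|\nabla u|^{p-1}\gamma|\nabla\Phi|\le CB^{p-1}K^{-1}t^{-1}\gamma\Phi .
$$
Since $t\gamma'\ge-\gamma/8$, we conclude that
$$
t(\partial_tw+Lw)\le\Big(\frac{C(1+B^{p-1})}K+\frac18-\frac14\Big)\gamma\Phi\le0
$$
for $K\ge K_0(B)$. Lemma~\ref{L:mp} gives $w\le0$.
\eop

For $c>0$, the set
$$
Q_c:=\{g\in X:0\le g\le c\varphi,\ \|\nabla g\|_\infty\le c\}
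$$
is compact by the Arzel\`a-Ascoli theorem.

\begin{Proposition}\label{P:cpt}
Let $f\in\cK$ and $u(t)=S_tf$. Then ${\rm dist}(\tilde u(t),Q_c)\to0$ as $t\to\infty$ for some $c>0$.
\end{Proposition}
\pf
For small $\varepsilon>0$ the function $g:=\min\{u(1)^+,\varepsilon\}$ satisfies $\|g\|\le\delta$. Thus $v(t):=S_{t-1}g\ge0$ satisfies $\|\tilde v(t)\|\to0$. Moreover $u(1)-g\le(u(1)-\varepsilon)^+$, and the right side has compact support. Lemmas~\ref{L:univ} and~\ref{L:tail} with $t_0=1$ give $\tilde u(t)\le\tilde v(t)+C\varphi$. Together with \eqref{eq:neg}, this shows that
$$
\big\|\tilde u(t)-\min\{\tilde u(t)^+,C\varphi\}\big\|\to0 .
$$
By \eqref{eq:univ}, the truncated function stays in a fixed set $Q_c$.
\eop

\noindent
{\bf Proof of Theorem~\ref{T1}~(iv).}
Define
$$
J(f):=\limsup_{t\to\infty}\|(R_tS_tf)^+\|\in[0,\infty].
$$
By Lemma~\ref{L:mp}, $J$ is convex and nondecreasing. By Lemma~\ref{L:small} and \eqref{eq:neg}, $J=0$ on $\cD$ and $J\ge\delta$ outside $\cD$. Hence $\cD$ is convex and contains every element of $X$ lying below one of its elements. In particular it contains all nonpositive data. By Proposition~\ref{P:cpt}, $J$ is finite on $\cK$.

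We claim that
\begin{equation}\label{eq:seg}
\theta f+(1-\theta)g\in\cD\qquad\text{for } f\in\cK,\ g\in\cD,\ 0\le\theta<1 .
\end{equation}
The function $\theta\mapsto J(\theta f+(1-\theta)g)$ is convex on $[0,1]$ and lies between $0$ and $\theta J(f)<\infty$. So it is continuous on $[0,1)$. It vanishes at $0$ and takes no value in $(0,\delta)$. Therefore it vanishes on $[0,1)$, which is \eqref{eq:seg}.

Let $f\in X$ with $\sup f>0$, and choose $c>0$ with $c\|\nabla f\|_\infty^p=\frac12\sup f$. Lemma~\ref{L:cap} for $\theta f$, with $M=\theta\osc f$ and $s=c\theta^{1-p}$, gives
$$
\theta^{-1}\ell(\theta f)\ge\tfrac12\sup f-C(f)\theta^{1-p}.
$$
So $\theta f\in\cH$ for large $\theta$, while $\theta f\in\cD$ for small $\theta$. Since $\cK$ is closed and convex, $\{\theta\ge0:\theta f\in\cK\}=[0,\theta_*]$ with $0<\theta_*<\infty$. By \eqref{eq:seg} with $g=0$ we have $\theta f\in\cD$ for $\theta<\theta_*$. Since $\cD$ is open, $\theta_*f\in\cT$. The continuity of $\theta_*$ and the identity $\cT=\partial\cD=\partial\cH$ now follow because $\cD$ and $\cH$ are open and disjoint.

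Finally, suppose that $f,g\in\cT$, $f\le g$ and $f\ne g$. Replacing them by $S_tf$ and $S_tg$, we may assume that $f<g$ everywhere. The functions
$$
g_\theta:=\Big(g-\frac{g-f}{1-\theta}\Big)^+\le g^+
$$
belong to $X$ and decrease to $0$ pointwise as $\theta\uparrow1$. By dominated convergence and Dini's theorem, $\|g_\theta\|\to0$, so $g_\theta\in\cD$ for $\theta$ near $1$. Since $f\le\theta g+(1-\theta)g_\theta$, \eqref{eq:seg} yields $f\in\cD$, a contradiction.
\eop

\section{Asymptotic behavior}
In this section we finish the proof of Theorem~\ref{T1}. Assertion (i) holds by the definition of $\cD$. For (ii) we introduce the class of possible scaling limits.

\begin{Definition}
Let $\cE$ be the set of all maps $z:(0,\infty)\to\cT$ such that $z(t+s)=S_sz(t)$ for $s,t>0$, and $0\le\tilde z(t)\le C\varphi$ for all $t>0$, with some $C=C(z)$.
\end{Definition}

\begin{Lemma}\label{L:limit}
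Let $f\in\cT$, $u(t)=S_tf$ and $\lambda_n\to\infty$. Then there are a subsequence and $z\in\cE$ such that $u_{\lambda_n}(t)\to z(t)$ in $W^{1,1}\cap W^{1,\infty}$ for every $t>0$.
\end{Lemma}
\pf
We have $R_tu_\lambda(t)=\tilde u(\lambda t)$. By Proposition~\ref{P:cpt} and a diagonal argument, we may assume that $u_{\lambda_n}(1/k)$ converges in $X$ for every $k\in\mathbb N$. By \eqref{eq:dep}, $u_{\lambda_n}$ converges in the stated sense to a solution $z$, and $\tilde z(t)\in Q_c$ for all $t$. Since $\cT$ is closed and invariant, $z(t)\in\cT$.
\eop

\noindent
{\bf Proof of Theorem~\ref{T1}~(ii).}
The quantity in \eqref{eq:1.4} equals $\|\nabla^j\tilde u(t)\|_q$. By Lemma~\ref{L:limit}, every sequence $t_n\to\infty$ has a subsequence along which it tends to $\|\nabla^jz(1)\|_q$ for some $z\in\cE$. This number is finite. It is positive because $z(1)\ne0$ and $z(1)$ vanishes at infinity.
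\eop

\noindent
{\bf Proof of Theorem~\ref{T1}~(iii).}
Let $\ell:=\ell(u_0)>0$ and $\hat u(y,t):=u(t^{1/p}y,t)$. Since $\Lambda(t^{1/p}y,t)=\Lambda(y,1)$, we have to show that $\|\hat u(t)-h_\ell(1)\|\to0$.

Let $x_T$ be a maximum point of $u(T)$. Apply Lemma~\ref{L:cap} to $u(T)$ with $M=\osc u_0$ and $s=\sqrt T$. By \eqref{eq:grad},
$$
u(x,t)\ge\ell-\eta_T-\Lambda(x-x_T,t-T+\sqrt T),\qquad t\ge T,
$$
where $\eta_T\to0$ as $T\to\infty$. Letting $t\to\infty$ and then $T\to\infty$, we see that $\hat u(y,t)\ge\ell-\Lambda(y,1)-o(1)$ locally uniformly in $y$. Also $\|\hat u(t)^-\|\to0$ by \eqref{eq:neg}. Since $h_\ell(1)$ has compact support, $\|(\hat u(t)-h_\ell(1))^-\|\to0$.

For the upper bound let $k,s>0$. The map $t\mapsto h_k(t+s)$ is $C^1$ with values in $L^1$, and $\partial_th_k=|\nabla h_k|^p$ almost everywhere. By Jensen's inequality, $v(t):=P_t*h_k(t+s)$ satisfies
$$
\partial_tv+Lv=P_t*|\nabla h_k(t+s)|^p\ge|\nabla v|^p .
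$$
Hence $S_th_k(s)\le P_t*h_k(t+s)$. Now fix $\eta\in(0,1)$, put $k:=(\ell+2\eta)/(1-\eta)$, and take $T$ with $u(T)\le\ell+\eta$. Choose $\varepsilon>0$ so small that $g:=\eta^{-1}\min\{u(T)^+,\varepsilon\}\in\cD$. As $(u(T)-\varepsilon)^+$ has compact support, $u(T)\le(1-\eta)h_k(s)+\eta g$ for some large $s$. By \eqref{eq:cvx},
$$
u(T+t)\le(1-\eta)P_t*h_k(t+s)+\eta S_tg .
$$
In the variable $y=(T+t)^{-1/p}x$ the last term tends to $0$ in $\|\cdot\|$, and $P_t$ becomes an approximate identity because $1/\alpha<1/p$. Therefore
$$
\limsup_{t\to\infty}\|(\hat u(t)-h_\ell(1))^+\|\le\|(1-\eta)h_k(1)-h_\ell(1)\| .
$$
Letting $\eta\to0$ proves \eqref{eq:1.5}.
\eop

\section{Existence and uniqueness of the self-similar solution}
In this section we prove Theorem~\ref{T2} by studying the set $\cE$. Note that $z\in\cE$ implies $z_\lambda\in\cE$. The symmetry statement below is obtained by moving planes (see \cite{GNN}, and \cite{JW} for fractional diffusion).

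\begin{Lemma}\label{L:E}
There is $c_*=c_*(N,\alpha,p)$, bounded as $p\downarrow p_c$, such that $\tilde z(t)\in Q_{c_*}$ for all $z\in\cE$ and $t>0$. Every sequence in $\cE$ has a subsequence converging, in the sense of Lemma~{\rm\ref{L:limit}}, to an element of $\cE$. For $z\in\cE$, each $z(t)$ is positive, radial and radially nonincreasing.
\end{Lemma}
\pf
Applying Lemma~\ref{L:univ} to $z(t_0)\ge0$ and letting $t_0\to0$, we get \eqref{eq:univ} for $z$ with $A=A_0$. Lemma~\ref{L:tail} with $v=0$, $b=C(z)$ and $t_0\to0$ then gives $\tilde z(t)\le c_NA_0\varphi_K$, with $K$ independent of $z$. The constants in Lemmas~\ref{L:cap}--\ref{L:tail} stay bounded as $p\downarrow p_c$, since $1<p_c<\alpha$ and only $\sigma\ge0$ was used. This proves the first claim. The second follows as in Lemma~\ref{L:limit}. Positivity follows from $z(2t)\ge P_t*z(t)$.

For the symmetry, observe that
\begin{equation}\label{eq:trace}
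z(x,t)\le c_*t^{\sigma+1/\alpha}|x|^{-N-1}.
\end{equation}
Let $\Sigma$ be an open half-space with $0\notin\overline\Sigma$, let $x^*$ be the reflection of $x$ in $\partial\Sigma$, and put $w(x,t):=z(x,t)-z(x^*,t)$. Suppose that $w(\cdot,t)$ has a positive maximum over $\Sigma$ at $x$. Then $|\nabla z(x,t)|=|\nabla z(x^*,t)|$, so $\partial_tw=-Lw$ there. Moreover $Lw(x)\ge0$. This is clear for $\alpha=2$. For $\alpha<2$, with $\Gamma(y)=|y|^{-N-\alpha}$, the number $Lw(x)$ is a positive multiple of
$$
{\rm p.v.}\int_\Sigma\Big\{(w(x)-w(y))\big(\Gamma(x-y)-\Gamma(x-y^*)\big)+2w(x)\Gamma(x-y^*)\Big\}\,dy\ge0 .
$$
As in Lemma~\ref{L:mp}, it follows that $\sup_\Sigma w(t)$ is nonincreasing. By \eqref{eq:trace} it tends to $0$ as $t\to0$. Thus $w\le0$ in $\Sigma$. Taking for $\partial\Sigma$ the hyperplane bisecting two points $x,x'$ with $|x|>|x'|$, we get $z(x,t)\le z(x',t)$. By continuity, $z(t)$ is radial and nonincreasing.
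\eop

\noindent
{\bf Proof of Theorem~\ref{T2}~(i).}
Fix $\lambda\in(1,2]$. The map $G:=R_\lambda S_{\lambda-1}$ sends $\cT_+:=\{g\in\cT:g\ge0\}$ into itself. We first construct a fixed point of $G$.

{\it Step 1. There is $W=b_0\varphi_K$ such that}
\begin{equation}\label{eq:W}
g\in\cT_+,\quad \theta\ge1,\quad g\le\theta W\quad\Longrightarrow\quad Gg\le\theta W .
\end{equation}
Let $g\in\cT_+$ with $g\le b\varphi_K$, and put $u(t):=S_{t-1}g$, so that $Gg=\tilde u(\lambda)$. By Lemma~\ref{L:univ}, $|\nabla u|^{p-1}\le C(t-1)^{1/\alpha-1}$ with $C$ independent of $g$. Hence \eqref{eq:phi} and Lemma~\ref{L:mp} give $u(t)\le b\exp(C_2K^{-1}(t-1)^{1/\alpha})\varphi_K$ for $1\le t\le2$, where $C_2=C_2(N,\alpha,p)$. In particular,
\begin{equation}\label{eq:short}
\tilde u(t)\le be^{C_2/K}t^a\varphi_K,\qquad 1\le t\le2 .
\end{equation}
Choose $t_0\in(1,\lambda)$ with $t_0^a(t_0/\lambda)^{1/8}<1$. By Lemma~\ref{L:univ}, $u$ satisfies the hypotheses of Lemma~\ref{L:tail} on $[t_0,\infty)$ with $A$ and $B$ independent of $g$. Choose $K\ge K_0(B)$ so large that $\omega:=e^{C_2/K}t_0^a(t_0/\lambda)^{1/8}<1$. Then $Gg\le(c_NA+\omega b)\varphi_K$, and \eqref{eq:W} holds with $b_0:=c_NA/(1-\omega)$.

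{\it Step 2. There is $\psi(x)=\varepsilon(1-|x|)^+\le W$, with $\varepsilon>0$, such that}
\begin{equation}\label{eq:psi}
g\in\cT_+,\quad g\le W\quad\Longrightarrow\quad Gg\ge\psi .
\end{equation}
Choose $\tau>0$ with $\tau^ab_0\le\delta/2$. Since $\|R_\tau g\|>\delta$, we have $\|g\|_1\ge\tau^\sigma\delta/2$. As $g\le W\in L^1$, a fixed ball carries at least half of the mass of $g$. Now \eqref{eq:psi} follows from $S_{\lambda-1}g\ge P_{\lambda-1}*g$ and $P>0$.

{\it Step 3. A fixed point.}
By Lemma~\ref{L:univ}, there is a common Lipschitz constant $C_3$ for $\psi$, $W$ and all $Gg$ with $g\in\cT_+$. The set
$$
Q:=\{f\in X:\psi\le f\le W,\ \|\nabla f\|_\infty\le C_3\}
$$
is nonempty, convex and compact in $L^1\cap L^\infty$. By Theorem~\ref{T1}~(iv) and \eqref{eq:dep}, the map
$$
f\mapsto\max\big\{\psi,\min\{W,G(\theta_*(f)f)\}\big\}
$$
is continuous from $Q$ to $Q$. Schauder's theorem gives a fixed point $f$. Put $\theta:=\theta_*(f)$ and $g:=\theta f\in\cT_+$. If $\theta\ge1$, then \eqref{eq:W} yields $g\ge\min\{\theta W,\theta Gg\}\ge Gg$. If $\theta<1$, then $g\le W$, so $\psi\le Gg\le W$ by \eqref{eq:W} and \eqref{eq:psi}. Hence $Gg=f\ge g$. In both cases $g$ and $Gg$ are ordered elements of $\cT$, and so $Gg=g$.

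{\it Step 4. The limit $\lambda\to1$.}
Since $Gg=g$, the formulas $z(t):=S_{t-\lambda^{-k}}R_{\lambda^k}g$ for $t\ge\lambda^{-k}$, $k\in\mathbb N$, are consistent. They define a solution on $(0,\infty)$ with $\tilde z(\lambda t)=\tilde z(t)$, and $z\in\cE$ by \eqref{eq:short}. Carry out this construction for $\lambda=2^{2^{-n}}$ and let $n\to\infty$. Lemma~\ref{L:E} gives a limit $z_*\in\cE$ with $\tilde z_*(2^r)=\tilde z_*(1)$ for every dyadic rational $r$. By continuity $\tilde z_*$ does not depend on $t$. The profile $U:=z_*(1)$ has the stated properties by Lemma~\ref{L:E}.
\eop

We turn to uniqueness. For $\alpha=2$ we follow regions of constant sign backward in time, as in the Sturm theory of \cite{Ma}. The idea is to compare one element of $\cE$ with a time shift of another.

\begin{Proposition}\label{P:two}
If $\alpha=2$, then $\cE=\{z_*\}$.
\end{Proposition}
\pf
Let $z_1,z_2\in\cE$, regarded as functions of $r=|x|$ and $t$. Fix $s,T>0$ and put $w(r,t):=z_1(r,t)-z_2(r,t+s)$. We claim that
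\begin{equation}\label{eq:sign}
\text{there are no } 0\le r_1<r_2 \text{ with } w(r_1,T)<0<w(r_2,T).
\end{equation}
Otherwise $w(r_1,T)<-\varepsilon$ and $w(r_2,T)>\varepsilon$ for some $\varepsilon>0$. Let $0<t_0<T$. In $[0,\infty)\times[t_0,T]$, let $\Omega_1$ be the component of $\{w<-\varepsilon\}$ containing $(r_1,T)$, and let $\Omega_2$ be the component of $\{w>\varepsilon\}$ containing $(r_2,T)$. These sets are disjoint, bounded, relatively open and path connected.

Both of them meet $\{t=t_0\}$. Indeed, for small $\eta>0$ the maximum of $w-\eta(t-t_0)$ over $\overline{\Omega_2}$ exceeds $\varepsilon$, so it is attained in $\Omega_2$. If it were attained at a time $t>t_0$, then $\nabla w=0$, $\Delta w\le0$ and $\partial_tw\ge\eta$ there. This is impossible, because $\partial_tw=\Delta w$ wherever $\nabla w=0$. The same argument applies to $-w$ in $\Omega_1$.

Thus there are disjoint paths in $\Omega_i$ joining $(r_i,T)$ to points $(\rho_i,t_0)$, $i=1,2$. Since they lie in a rectangle and do not cross, $\rho_1<\rho_2$. As $z_1$ is nonincreasing in $r$,
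$$
2\varepsilon<w(\rho_2,t_0)-w(\rho_1,t_0)\le z_2(\rho_1,t_0+s)-z_2(\rho_2,t_0+s)\le c_*s^{-a-1/2}\rho_2 .
$$
On the other hand $z_1(\rho_2,t_0)>\varepsilon$, so $\rho_2\to0$ as $t_0\to0$ by \eqref{eq:trace}. This contradiction proves \eqref{eq:sign}.

Letting $s\to0$, we see that \eqref{eq:sign} holds for $z_1-z_2$. By symmetry it also holds for $z_2-z_1$. Hence $z_1(T)-z_2(T)$ does not change sign. Both functions belong to $\cT$, so they coincide by Theorem~\ref{T1}~(iv).
\eop

For $\alpha<2$ this argument is not available. When $p$ is close to $p_c$ we reduce the problem to a differential equation for the mass.

\begin{Proposition}\label{P:near}
There is $\varepsilon_0=\varepsilon_0(N,\alpha)>0$ such that $\cE=\{z_*\}$ if $p_c<p<p_c+\varepsilon_0$.
\end{Proposition}
\pf
Fix $N$ and $\alpha$ and let $p\downarrow p_c$, so that $\sigma\to0$. The symbol $o(1)$ refers to this limit. All constants and all terms $o(1)$ are uniform in $t$ and in the elements of $\cE$. For functions of $y$, and of $(y,t)$, put
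$$
[F]:=\|F\|_\infty+\int_{\R^N}(1+|y|^{1/2})|F|\,dy,\qquad [F]_*:=\sup_{t>0}[F(t)] .
$$
We shall use the following elementary fact. If $\mu\in C^1(0,\infty)$ is bounded, then there are $t_n>0$ with
\begin{equation}\label{eq:max}
\mu(t_n)\to\sup\mu,\qquad t_n\mu'(t_n)\to0 .
\end{equation}

{\it Step 1. Separation of the mass.}
For $z\in\cE$ put $Z:=\tilde z$, $F:=|\nabla Z|^p$, $\mu(t):=\int Z(t)\,dy$ and $\bar\mu:=\sup\mu$. Since $Z(t)\in Q_{c_*}$ is radially nonincreasing, integration by parts in $r$ shows that $[\nabla Z]_*<\infty$. Since $\|z(t)\|_1=t^\sigma\mu(t)\to0$ as $t\to0$, the function $z$ satisfies \eqref{eq:duh} with $f=0$. In similarity variables this reads
$$
Z(x,t)=\int_0^1s^{\sigma-1}\int_{\R^N}P_{1-s}(x-s^{1/\alpha}y)F(y,st)\,dy\,ds .
$$
Consequently
\begin{equation}\label{eq:red}
t\mu'=-\sigma\mu+\int_{\R^N}F\,dy,\qquad \nabla Z=\mu\nabla P+\mathcal RF,
\end{equation}
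where
$$
\mathcal RF(t):=\int_0^1s^{\sigma-1}\int_{\R^N}\big\{\nabla P_{1-s}(\cdot-s^{1/\alpha}y)-\nabla P\big\}F(y,st)\,dy\,ds .
$$
For an arbitrary function $F$ we have
\begin{equation}\label{eq:R}
[\mathcal RF]_*\le C[F]_* .
\end{equation}
Indeed, for $s\ge1/2$, Young's inequality bounds the norm $[\,\cdot\,]$ of the inner integral by $C(1-s)^{-1/\alpha}[F]_*$. For $s\le1/2$ we have $[\nabla P_{1-s}(\cdot-\xi)-\nabla P]\le C(s+|\xi|^{1/2})$, by the mean value theorem if $|\xi|\le1$ and by the triangle inequality otherwise. So in this case the norm of the inner integral is at most $Cs^{1/(2\alpha)}[F]_*$. Integration in $s$ gives \eqref{eq:R}.

{\it Step 2. The size of the elements of $\cE$.}
By \eqref{eq:max} and \eqref{eq:red}, there are $t_n$ with
\begin{equation}\label{eq:bal}
\mu(t_n)\to\bar\mu,\qquad \|\nabla Z(t_n)\|_p^p\to\sigma\bar\mu .
\end{equation}
Here $\sigma\bar\mu=o(1)$. All the functions $Z(t)$ lie in one compact set $Q_c$, on which $\|\nabla g\|_2^2\le C\|\nabla g\|_p^p$, and on which $\|\nabla g\|_2\to0$ forces $\|g\|\to0$. Hence $\bar\mu=o(1)$. The Lipschitz bound then gives $\|Z(t)\|_\infty=o(1)$, and \eqref{eq:grad} gives $\|\nabla Z(t)\|_\infty=o(1)$. Thus $[F]_*\le o(1)[\nabla Z]_*$, and \eqref{eq:red} and \eqref{eq:R} imply
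\begin{equation}\label{eq:app}
[\nabla Z-\mu\nabla P]_*=o(1)\bar\mu,\qquad \int_{\R^N}F\,dy=\kappa\mu^p+o(1)\bar\mu^p,
\end{equation}
where $\kappa:=\|\nabla P\|_p^p$. Inserting this in \eqref{eq:bal}, we find that every $z\in\cE$ satisfies
\begin{equation}\label{eq:size}
\bar\mu=(1+o(1))\mu_*,\qquad \mu_*:=(\sigma/\kappa)^{1/(p-1)} .
\end{equation}
Hence $\nu:=\mu/\mu_*$ solves $t\nu'=\sigma(\nu^p-\nu+o(1))$. Fix $\eta\in(0,1)$. For $p$ close to $p_c$ we have $\nu'<0$ whenever $\nu=1-\eta$. So, if $\nu\le1-\eta$ at some time, then this persists at all later times. A limit of $z_\lambda$ as $\lambda\to\infty$ would then be an element of $\cE$ violating \eqref{eq:size}. Therefore $\nu=1+o(1)$, and by \eqref{eq:app},
\begin{equation}\label{eq:shape}
[\mu_*^{-1}\nabla Z-\nabla P]_*=o(1).
\end{equation}

{\it Step 3. The difference of two elements.}
Let $z_1,z_2\in\cE$, and put $D:=Z_1-Z_2$, $d:=\mu_1-\mu_2$ and $\bar d:=\sup|d|$. The map $\xi\mapsto|\xi|^{p-2}\xi$ is continuous on bounded sets, uniformly for $p$ near $p_c$. So \eqref{eq:shape} gives
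$$
F_1-F_2=\frac{p\sigma}\kappa\big(|\nabla P|^{p-2}\nabla P+o(1)\big)\cdot\nabla D,
$$
with $o(1)$ uniform in $y$. In particular $[F_1-F_2]_*\le C\sigma[\nabla D]_*$. By \eqref{eq:red} and \eqref{eq:R} we get first $[\nabla D]_*\le C\bar d$, and then $[\nabla D-d\nabla P]_*\le C\sigma\bar d$. The first equation in \eqref{eq:red} now yields
$$
td'=\sigma\big((p-1)d+o(1)\bar d\,\big).
$$
Applying \eqref{eq:max} to $d$ or to $-d$, we obtain $(p-1)\bar d\le o(1)\bar d$. For $p$ close to $p_c$ this means $\bar d=0$. Then $\nabla D=0$, and so $z_1=z_2$.
\eop

\noindent
{\bf Proof of Theorem~\ref{T2}~(ii).}
By Propositions~\ref{P:two} and~\ref{P:near}, $\cE=\{z_*\}$. For $u_0\in\cT$, Lemma~\ref{L:limit} therefore gives $\tilde u(t)\to U$ in $W^{1,1}\cap W^{1,\infty}$, which is \eqref{eq:1.6}. Finally, let $V\in X\setminus\{0\}$ be such that $t^{-a}V(t^{-1/\alpha}x)$ is a solution. Then $S_tV=R_{1/(1+t)}V$, so $\ell(V)=0$ and $R_tS_tV\to V\ne0$. Hence $V\in\cT$, and $V=U$.
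\eop

\end{document}
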